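\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[Non-degenerate families: a short proof]
{A short proof of the projection theorem for non-degenerate families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{28A80, 28A78}
\keywords{Projection, Hausdorff dimension, measure, submersion}

\begin{abstract}
J\"arvenp\"a\"a, J\"arvenp\"a\"a and Keleti found the optimal almost sure
lower bound for the Hausdorff dimension of the projections of a measure when
the target planes run through a submanifold of the Grassmann manifold. We give
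a short proof of their theorem, including absolute continuity and sharpness.
Gaussian elimination and Fubini's theorem reduce it to the classical projection
theorem of Marstrand and Mattila, with no transversality estimate for the given
family. The same construction yields their extension to smooth maps.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

A typical orthogonal projection of a set or a measure has the largest Hausdorff
dimension it can have. This was discovered by Marstrand \cite{Mar} for planar
sets. Kaufman \cite{K} gave a proof by energy integrals, Mattila \cite{Mat1}
treated all dimensions, and a version for measures is due to Hu and Taylor
\cite{HT}. Peres and Schlag \cite{PS} later carried the theory over to
transversal families of maps. The survey \cite{F3} describes the present state
of the subject.

If the target planes are confined to a $k$-dimensional submanifold of the
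Grassmann manifold, transversality may fail and the dimension may drop for every
member of the family. J\"arvenp\"a\"a, J\"arvenp\"a\"a, Ledrappier and Leikas
\cite{JJLL} determined the largest possible drop for curves of planes and for
families of lines or hyperplanes. The general case was settled by
J\"arvenp\"a\"a, J\"arvenp\"a\"a and Keleti \cite{JJK}. Their proof enlarges the
planes, establishes a partial transversality estimate for the enlarged family by
means of exterior algebra and a quantitative inverse function theorem, and then
applies the energy method.

We know of no other proof of the general case. The exceptional set estimates of
\cite{F1,PS} recover only a part of it, see \cite[Remark 4.4]{JJK}. Sharp
exceptional set estimates are proved in \cite{CCLLMS} for lines and hyperplanes
and conjectured there for other planes. The stronger conclusions of, for
instance, \cite{FO,CSWZ} require curvature or non-concentration, which the
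families considered here need not have.

In this note we deduce the theorem of \cite{JJK} from the classical projection
theorem. Suppose that an $(l+1+p)$-plane $U$ meets a plane $V$ in a subspace of
dimension at least $l+1$. Then the dimension of the projection onto $V$ is at
least that of the projection onto $U$ minus $p$. For the right value of $p$, the
planes $U$ related in this way to members of the family sweep out an open subset
of the whole Grassmann manifold, and every set of parameters of positive measure
produces a set of planes $U$ of positive measure. The classical theorem holds
for almost all $U$, and the result follows. To make this precise we only have to
check that one explicit map between spaces of matrices has surjective derivative
at one point.

The idea of adding $p$ directions and paying for them with $p$ dimensions comes
from \cite{JJK}, and our pigeonhole count is the one shown in Figure~1 of that
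paper. Passing from one Grassmann manifold to another by projecting and slicing
is also the method of \cite{CCLLMS}. The new step is to cut $V$ down to $l+1$
dimensions while adding the $p$ directions, so that the resulting family is no
longer restricted at all.

Section~\ref{basic} contains the notation and, for completeness, a proof of the
classical theorem. The theorem of \cite{JJK} is stated and proved in
Section~\ref{projections}. Section~\ref{smooth}, which is not needed for that
proof, treats smooth maps. No result of \cite{JJK} or \cite{JJLL} is used.

\section{Basic definitions}\label{basic}

Throughout, $0<m<n$, $q=n-m$ and $0<k<mq$ are integers, and $\mu$ is a non-zero
finite Radon measure on $\R^n$ with compact support. We write $G(n,m)$ for the
Grassmann manifold of $m$-planes through the origin, $\Pi_V$ for the orthogonal
projection onto $V$, $T_*\mu$ for the image of $\mu$ under $T$, and $\LL^k$ and
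$\HH^s$ for Lebesgue and Hausdorff measures. The space $\R^{a\times b}$ of
$a\times b$ matrices carries Lebesgue measure. The Hausdorff dimension of $\mu$
is
\[
\dim\mu=\operatorname*{ess\,inf}_{x\sim\mu}\ \liminf_{r\to0}
  \frac{\log\mu(B(x,r))}{\log r}
 =\inf\{\dim E\mid E\text{ Borel},\ \mu(E)>0\},
\]
see \cite[Proposition 10.2]{F2}. In particular, $\mu\ll\HH^s$ implies
$\dim\mu\ge s$.

We use two elementary facts about null sets. First, if $\sigma>0$ and
$E\subset\R^m$, then
\begin{equation}\label{product}
\HH^\sigma(E)=0\implies\HH^{\sigma+p}(E\times\R^p)=0,
\end{equation}
because the product of a ball of radius $r\le1$ with $[0,1]^p$ is covered by
$O(r^{-p})$ balls of radius $r$. Second, under a \emph{submersion}, that is, a
$C^1$ map with everywhere surjective derivative, the preimage of a Lebesgue null
set is Lebesgue null. Indeed, such a map is locally a $C^1$ diffeomorphism
followed by a coordinate projection.

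The next lemma is the classical projection theorem, written for matrices. The
proof is the usual one, cf.\ \cite[Chapter 9]{Mat2}.

\begin{lemma}\label{classical}
Let $N\ge1$ be an integer, $0<s\le N$ and $\dim\mu>s$. Then $T_*\mu\ll\HH^s$ for
almost all $T\in\R^{N\times n}$.
\end{lemma}

\begin{proof}
Let $\rho$ be Lebesgue measure on a ball in $\R^{N\times n}$ centred at $0$.
There is a constant $\kappa$ such that for all $x\ne y$ and $r>0$
\begin{equation}\label{smallball}
\rho(\{T\mid |T(x)-T(y)|\le r\})\le\kappa r^N|x-y|^{-N}.
\end{equation}
Indeed, by rotation invariance we may take $x-y$ along the first axis, and then
the condition says that the first column of $T$ has length at most $r/|x-y|$.
Since $\dim\mu>s$, the potential $\int|x-y|^{-s}\,d\mu(y)$ is finite for
$\mu$-almost all $x$. Fix such an $x$.

If $s<N$, then \eqref{smallball} gives
$\int|T(x)-T(y)|^{-s}\,d\rho(T)\le\kappa'|x-y|^{-s}$. Hence, for $\rho$-almost
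all $T$,
\[
\sup_{r>0}r^{-s}T_*\mu(B(T(x),r))\le\int|T(x)-T(y)|^{-s}\,d\mu(y)<\infty .
\]
If $s=N$, then \eqref{smallball} and Fatou's lemma give, for $\rho$-almost all
$T$,
\[
\liminf_{r\to0}r^{-N}T_*\mu(B(T(x),r))<\infty .
\]
By Fubini's theorem, for $\rho$-almost all $T$ the respective bound holds at
$T_*\mu$-almost all points. This implies $T_*\mu\ll\HH^s$, by the mass
distribution principle in the first case and by the differentiation theorem for
measures \cite[Theorem 2.12]{Mat2} in the second.
\end{proof}

\begin{remark}\label{chart}
For $M\in\R^{m\times q}$, let $\pi_M=\begin{pmatrix}I&M\end{pmatrix}\in
\R^{m\times n}$ and let $V(M)$ be the row space of $\pi_M$. The map
$M\mapsto V(M)$ is the standard chart of $G(n,m)$ around
$V(0)=\R^m\times\{0\}$. Since $\pi_M$ is $\Pi_{V(M)}$ followed by a linear
isomorphism $V(M)\to\R^m$, we may use $\pi_M$ in place of $\Pi_{V(M)}$ in all
questions of dimension and absolute continuity.
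\end{remark}

\section{Families of projections}\label{projections}

\begin{definition}
A family of planes $V_\lambda\in G(n,m)$, indexed by an open set
$\Lambda\subset\R^k$, is \emph{non-degenerate} if $\lambda\mapsto V_\lambda$ is
a $C^1$ map whose derivative is injective at every point.
\end{definition}

Let $c=mq-k$ be the codimension of the family. Set $p(m)=q$ and
\begin{equation}\label{p}
p(l)=\min\Bigl\{q,\Bigl\lfloor\frac c{m-l}\Bigr\rfloor\Bigr\},
\qquad l=0,\dots,m-1.
\end{equation}
The following is \cite[Theorem 3.2]{JJK}.

\begin{theorem}\label{main}
Let $(V_\lambda)_{\lambda\in\Lambda}$ be non-degenerate and $0\le l\le m-1$.
For $\LL^k$-almost all $\lambda\in\Lambda$,
\begin{equation}\label{bound}
\dim(\Pi_{V_\lambda})_*\mu\ge
\begin{cases}
\dim\mu-p(l),&\text{if }p(l)+l\le\dim\mu\le p(l)+l+1,\\
l+1,&\text{if }p(l)+l+1\le\dim\mu\le p(l+1)+l+1.
\end{cases}
\end{equation}
If $\dim\mu>p(m-1)+m$, then $(\Pi_{V_\lambda})_*\mu\ll\HH^m$ for $\LL^k$-almost
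all $\lambda\in\Lambda$. Neither \eqref{bound} nor this threshold can be
improved.
\end{theorem}

\begin{remark}
a) In \cite{JJK} the number $p(l)$ is defined as
$q-\max\{0,\lceil\frac{k-lq}{m-l}\rceil\}$. This agrees with \eqref{p}, since
$\frac{k-lq}{m-l}=q-\frac c{m-l}$.

b) As in \cite{JJK}, the last assertion of the theorem means that for each value
of $\dim\mu$ in \eqref{bound} some family and some measure give equality almost
everywhere, and that absolute continuity can fail almost everywhere when
$\dim\mu=p(m-1)+m$.
\end{remark}

The following lemma will be applied to the tangent space of the family. If
$p=0$, matrices with $p$ rows or columns are simply to be omitted.

\begin{lemma}\label{elimination}
Let $S\subset\R^{m\times q}$ be a $k$-dimensional linear subspace,
$0\le l\le m-1$, $d=l+1$ and $p=p(l)$. There are $A_0\in\R^{d\times m}$ and
$Q_0\in\R^{p\times q}$ such that
\begin{equation}\label{onto}
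\{A_0X+CQ_0\mid X\in S,\ C\in\R^{d\times p}\}=\R^{d\times q}.
\end{equation}
\end{lemma}

\begin{proof}
Let $S_i$ consist of the matrices in $S$ whose first $i$ rows vanish, and let
$W_i\subset\R^q$ be the space of $i$th rows of the matrices in $S_{i-1}$. Then
$\dim W_i=\dim S_{i-1}-\dim S_i$, so the codimensions of $W_1,\dots,W_m$ add up
to $mq-k=c$. Fewer than $m-l$ of these codimensions exceed $p$, because either
$p=q$ or $(m-l)(p+1)>c$. Hence there are $i_1<\dots<i_d$ such that each
$W_{i_j}$ has codimension at most $p$. Almost every $p$-tuple of vectors spans
$\R^q$ together with $W_{i_j}$, so we can choose $Q_0$ whose rows do this for all
$j$. Let $A_0X$ be the matrix formed by the rows $i_1,\dots,i_d$ of $X$.

Let $X$ range over $S_{i_j-1}$, and let $C$ range over the matrices that vanish
outside the $j$th row. Then the first $j-1$ rows of $A_0X+CQ_0$ are zero and its
$j$th row takes every value in $\R^q$. The matrices obtained for $j=1,\dots,d$
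span $\R^{d\times q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $d=l+1$ and $p=p(l)$. We show that
\begin{equation}\label{claim}
0<\sigma\le d,\quad\dim\mu>\sigma+p\quad\implies\quad
(\Pi_{V_\lambda})_*\mu\ll\HH^\sigma\text{ for almost all }\lambda.
\end{equation}
Letting $\sigma$ increase to $\min\{\dim\mu-p,d\}$ along a sequence gives
\eqref{bound}, and the case $\sigma=d=m$ is the assertion on absolute
continuity.

It suffices to prove \eqref{claim} near a given $\lambda^0\in\Lambda$. After a
rotation, $V_\lambda=V(M(\lambda))$ near $\lambda^0$, where $M$ is $C^1$ and
$M(\lambda^0)=0$. Put $\pi_\lambda=\pi_{M(\lambda)}$. The range $S$ of
$DM(\lambda^0)$ has dimension $k$; let $A_0$ and $Q_0$ be given by
Lemma~\ref{elimination}. For $A\in\R^{d\times m}$, $C\in\R^{d\times p}$ and
$Q\in\R^{p\times n}$, define
\[
\Phi(\lambda,A,C,Q)=\begin{pmatrix}A\pi_\lambda+CQ\\ Q\end{pmatrix}
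\in\R^{(d+p)\times n}.
\]
At the point $\omega^0=\bigl(\lambda^0,A_0,0,(0\ \ Q_0)\bigr)$, the derivative
of $\Phi$ in the direction $(\dot\lambda,\dot A,\dot C,\dot Q)$ has lower block
$\dot Q$ and upper block
\[
\begin{pmatrix}\dot A&\ A_0\,DM(\lambda^0)\dot\lambda+\dot CQ_0\end{pmatrix}.
\]
By \eqref{onto} this derivative is surjective. So $\Phi$ is a submersion on an
open neighbourhood $\Lambda'\times\Omega$ of $\omega^0$.

By Lemma~\ref{classical}, the matrices $T\in\R^{(d+p)\times n}$ for which
$T_*\mu\ll\HH^{\sigma+p}$ fails form a null set. Its preimage in
$\Lambda'\times\Omega$ is null as well. By Fubini's theorem, for almost every
$\lambda\in\Lambda'$ there is therefore some $(A,C,Q)$ such that
$T=\Phi(\lambda,A,C,Q)$ satisfies $T_*\mu\ll\HH^{\sigma+p}$. Now let
$E\subset\R^m$ with $\HH^\sigma(E)=0$. The matrix $T$ maps $\pi_\lambda^{-1}(E)$
into
\[
E'=\{(Au+Cv,v)\mid u\in E,\ v\in\R^p\}.
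\]
This is a linear image of $E\times\R^p$, so $\HH^{\sigma+p}(E')=0$ by
\eqref{product}. Thus $(\pi_\lambda)_*\mu(E)\le T_*\mu(E')=0$, which proves
\eqref{claim}.

We turn to sharpness. Since $(m-l)p\le c$, the matrices $M\in\R^{m\times q}$
with $M_{ij}=0$ whenever $i>l$ and $j\le p$ form a linear space of dimension at
least $k$. A linear parametrization $M(\lambda)$ of a $k$-dimensional subspace
of it defines a non-degenerate family. For this family every $\pi_\lambda$ sends
$e_{l+1}$ to $e_{l+1}$ and maps the $(l+p)$-plane
\[
U_l=\langle e_1,\dots,e_l,e_{m+1},\dots,e_{m+p}\rangle
\]
into $\langle e_1,\dots,e_l\rangle$.

Given $0\le\tau\le1$, choose $J\subset\mathbb N$ with density $\tau$ and
infinite complement. Let $\nu$ be the distribution of
$\sum_{j\in J}\varepsilon_j2^{-j}$, where the digits $\varepsilon_j\in\{0,1\}$
are independent and fair. Then $K=\spt\nu$ has zero length and box dimension
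$\tau$, and $\nu$ has local dimension $\tau$ at every point of $K$. Let $\mu$ be
the product of Lebesgue measure on the unit cube of $U_l$ and of $\nu$ on the
$e_{l+1}$-axis. Then $\dim\mu=p+l+\tau$, while every $(\pi_\lambda)_*\mu$ is
carried by $\R^l\times K\times\{0\}$, an $\LL^m$-null set of dimension $l+\tau$.
So the first line of \eqref{bound} is sharp. The case $l=m-1$, $\tau=1$ shows
that absolute continuity can fail for all $\lambda$ when $\dim\mu=p(m-1)+m$.

For the second line with $l<m-1$, use the family constructed for $l+1$. The
plane $U_{l+1}$ carries product measures of the above kind of every dimension up
to $p(l+1)+l+1$, and each $\pi_\lambda$ maps it into an $(l+1)$-plane. For
$l=m-1$ the bound is $m$, which no projection can exceed.
\end{proof}

\section{Families of smooth maps}\label{smooth}

The map $\Phi$ remains useful for non-linear families, since the property of
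being a submersion is stable under small perturbations. The next result is
\cite[Theorem 4.3]{JJK}, except that condition (2) of
\cite[Definition 4.1]{JJK} is not assumed.

\begin{theorem}\label{nonlinear}
Let $\Lambda\subset\R^k$ be open and let $F_\lambda:\R^n\to\R^m$,
$\lambda\in\Lambda$, be $C^2$ maps. Suppose that for each $x$ the row spaces of
the matrices $D_xF_\lambda(x)$ form a non-degenerate family in $G(n,m)$, and
that $D_\lambda D_xF_\lambda(x)$ and $D_\lambda D_x^2F_\lambda(x)$ exist and are
bounded. Then Theorem~\ref{main} holds with $F_\lambda$ in place of
$\Pi_{V_\lambda}$.
\end{theorem}

\begin{proof}
The linear examples above give sharpness. As $\spt\mu$ is compact and
restricting a measure does not lower its dimension, it suffices to prove the
analogue of \eqref{claim} for $\lambda$ near a given $\lambda^0$ and for $\mu$
restricted to a small ball $B(x^0,\varepsilon)$ around a given
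$x^0\in\spt\mu$.

Define $\pi_\lambda$, $\Phi$ and $\omega^0$ as before, using the row spaces at
$x^0$. Then $D_xF_\lambda(x^0)=G(\lambda)\pi_\lambda$, where the $m\times m$
matrix $G(\lambda)$ and its inverse are Lipschitz near $\lambda^0$. Replacing
$F_\lambda$ by $G(\lambda)^{-1}F_\lambda$, we may assume that
$D_xF_\lambda(x^0)=\pi_\lambda$ and that, near $(x^0,\lambda^0)$, the second
derivative $D_x^2F_\lambda(x)$ is bounded and uniformly Lipschitz in $\lambda$.
For $x,y\in B(x^0,\varepsilon)$ the matrix
\[
R_{x,y}(\lambda)=\int_0^1\bigl(D_xF_\lambda(y+t(x-y))-D_xF_\lambda(x^0)\bigr)\,dt
\]
then has norm and Lipschitz constant in $\lambda$ of order $O(\varepsilon)$. For
$\omega=(\lambda,A,C,Q)$, put $T_\omega(x)=(AF_\lambda(x)+CQx,\,Qx)$. We have
\[
T_\omega(x)-T_\omega(y)=\Phi_{x,y}(\omega)(x-y),\quad\text{where}\quad
\Phi_{x,y}(\omega)=\Phi(\omega)+\begin{pmatrix}AR_{x,y}(\lambda)\\0\end{pmatrix}.
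\]

Choose a linear map $L$ such that $(\Phi,L)$ has invertible derivative at
$\omega^0$, and a small ball $\mathcal O$ around $\omega^0$ on which $(\Phi,L)$
is bi-Lipschitz. If $\varepsilon$ is small, the maps $(\Phi_{x,y},L)$ are bounded
and bi-Lipschitz on $\mathcal O$, uniformly in $x$ and $y$. So the image under
$\Phi_{x,y}$ of Lebesgue measure on $\mathcal O$ is at most a fixed multiple of
Lebesgue measure on a fixed ball in $\R^{(d+p)\times n}$. It follows that the
maps $T_\omega$, with Lebesgue measure on $\mathcal O$ in the role of $\rho$,
satisfy \eqref{smallball} with $N=d+p$. This is the only property of the maps
used in the proof of Lemma~\ref{classical}. Hence
$(T_\omega)_*\mu\ll\HH^{\sigma+p}$ for almost all $\omega\in\mathcal O$. Since
$T_\omega$ maps $F_\lambda^{-1}(E)$ into $E'$, we conclude by Fubini's theorem as
in the proof of \eqref{claim}.
\end{proof}

\begin{thebibliography}{CCLLMS}

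\bibitem[CCLLMS]{CCLLMS} P. Cholak, M. Cs\"ornyei, N. Lutz, P. Lutz,
E. Mayordomo and D. M. Stull, \emph{Bounding the dimension of exceptional sets
for orthogonal projections}, Proc. Amer. Math. Soc. \textbf{154} (2026),
4257--4266.

\bibitem[CSWZ]{CSWZ} A. Cohen, P. Shmerkin, H. Wang and D. Zakharov,
\emph{Spread-out Furstenberg sets II: general configurations and fractal
restricted projections}, arXiv:2610.13682.

\bibitem[F1]{F1} K. J. Falconer, \emph{Hausdorff dimension and the exceptional
set of projections}, Mathematika \textbf{29} (1982), 109--115.

\bibitem[F2]{F2} K. J. Falconer, \emph{Techniques in Fractal Geometry}, Wiley,
Chichester, 1997.

\bibitem[F3]{F3} K. J. Falconer, \emph{Seventy years of fractal projections},
arXiv:2602.22002.

\bibitem[FO]{FO} K. F\"assler and T. Orponen, \emph{On restricted families of
projections in $\R^3$}, Proc. London Math. Soc. (3) \textbf{109} (2014),
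353--381.

\bibitem[HT]{HT} X. Hu and S. J. Taylor, \emph{Fractal properties of products
and projections of measures in $\R^d$}, Math. Proc. Cambridge Philos. Soc.
\textbf{115} (1994), 527--544.

\bibitem[JJK]{JJK} E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a and T. Keleti,
\emph{Hausdorff dimension and non-degenerate families of projections},
J. Geom. Anal. \textbf{24} (2014), 2020--2034. Numbering refers to
arXiv:1203.5296.

\bibitem[JJLL]{JJLL} E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a, F. Ledrappier and
M. Leikas, \emph{One-dimensional families of projections}, Nonlinearity
\textbf{21} (2008), 453--463.

\bibitem[K]{K} R. Kaufman, \emph{On Hausdorff dimension of projections},
Mathematika \textbf{15} (1968), 153--155.

\bibitem[Mar]{Mar} J. M. Marstrand, \emph{Some fundamental geometrical
properties of plane sets of fractional dimensions}, Proc. London Math. Soc. (3)
\textbf{4} (1954), 257--302.

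\bibitem[Mat1]{Mat1} P. Mattila, \emph{Hausdorff dimension, orthogonal
projections and intersections with planes}, Ann. Acad. Sci. Fenn. Ser. A I Math.
\textbf{1} (1975), 227--244.

\bibitem[Mat2]{Mat2} P. Mattila, \emph{Geometry of Sets and Measures in
Euclidean Spaces}, Cambridge University Press, Cambridge, 1995.

\bibitem[PS]{PS} Y. Peres and W. Schlag, \emph{Smoothness of projections,
Bernoulli convolutions, and the dimension of exceptions}, Duke Math. J.
\textbf{102} (2000), 193--251.

\end{thebibliography}

\end{document}
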